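\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\title{Triangle factors in $K_4$-free graphs\\ with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
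For every $r\ge5$, Balogh, McDowell, Molla and Mycroft found the asymptotic minimum degree that forces a triangle factor in an $n$-vertex $K_r$-free graph with independence number $o(n)$. They left the case $r=4$ open. We show that the answer is $n/6$, with an error term that is linear in the independence number: there is an absolute constant $C$ such that every $K_4$-free graph $G$ on $n\in3\N$ vertices with $\delta(G)\ge n/6+C\alpha(G)$ has a triangle factor. The statement is false for $C<1$. This completes the determination of the threshold for $K_k$-factors in $K_r$-free graphs with sublinear independence number, for all $3\le k<r$. We also consider $K_r$-free graphs in which every linear sized set contains a $K_{k-1}$. For $k\ge5$ and $r\ge k+2$, we prove that their $K_k$-factor threshold is exactly half of the corresponding Ramsey--Tur\'an density. The proofs combine the lattice-based absorption scheme of Han, Morris, Wang and Yang with an exchange argument that takes the place of the regularity lemma.
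\end{abstract}

\section{Introduction}

A \emph{$K_k$-tiling} of a graph $G$ is a family of pairwise disjoint copies of $K_k$ in $G$, and it is a \emph{$K_k$-factor} if it leaves no vertex uncovered. By the theorems of Corr\'adi and Hajnal~\cite{CH} and of Hajnal and Szemer\'edi~\cite{HS}, minimum degree $(1-1/k)n$ forces a $K_k$-factor in a graph on $n\in k\N$ vertices. The examples showing that this is sharp have large independent sets, and less is needed once these are excluded. If $\alpha(G)=o(n)$, then minimum degree $n/2+o(n)$ suffices for $k=3$, as Balogh, Molla and Sharifzadeh~\cite{BMS} proved, and $(1-2/k)n+o(n)$ suffices for $k\ge4$, by a theorem of Knierim and Su~\cite{KS}. Related results for other independence conditions and other host structures can be found in \cite{CHKWY,HIKY,HMWY,HNY,NP}.

The bound $n/2$ for triangles comes from two disjoint cliques whose orders are not multiples of three. This example has no large independent set, but it does have large cliques. Classical Ramsey--Tur\'an theory forbids both, which leads to the following question.

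\begin{problem}\label{p:general}
Let $3\le k<r$. How large must the minimum degree of a $K_r$-free graph $G$ on $n\in k\N$ vertices with $\alpha(G)=o(n)$ be, in order to force a $K_k$-factor?
\end{problem}

Balogh, McDowell, Molla and Mycroft~\cite{BMMM} answered this for $k=3$ and every $r\ge5$ (see Theorem~\ref{thm:BMMM}). Their argument requires minimum degree above $n/3$. It therefore says nothing when $r=4$, since by a theorem of Szemer\'edi~\cite{Sz} a $K_4$-free graph with $\alpha(G)=o(n)$ has average degree at most $n/4+o(n)$. For this remaining case they proposed the value $n/6$, which is suggested by an unbalanced version of the Bollob\'as--Erd\H{o}s graph~\cite{BE}.

\begin{problem}[\cite{BMMM}]\label{p:K4}
Does every $K_4$-free graph $G$ on $n\in3\N$ vertices with $\alpha(G)=o(n)$ and $\delta(G)\ge n/6+o(n)$ have a triangle factor?
\end{problem}

As far as we know, Problem~\ref{p:K4} has remained open. We answer it affirmatively, in a stronger quantitative form.

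\subsection{Factor thresholds}

Write $\alpha_\ell(G)$ for the largest size of a vertex set spanning no $K_\ell$, so that $\alpha_2(G)=\alpha(G)$. Let $\mathrm{RT}_\ell(n,r,m)$ be the largest number of edges in a $K_r$-free graph $G$ on $n$ vertices with $\alpha_\ell(G)\le m$. For $r>\ell\ge2$, the \emph{Ramsey--Tur\'an density} is
\[
\varrho_\ell(r)=\lim_{\gamma\to0}\,\limsup_{n\to\infty}\frac{\mathrm{RT}_\ell(n,r,\gamma n)}{n^2/2}.
\]
For $\ell=2$ all these numbers are known \cite{BE,EHSS,ES,Sz}: for $s\ge2$,
\begin{equation}\label{eq:rho}
\varrho_2(2s+1)=\frac{s-1}{s}\qquad\text{and}\qquad \varrho_2(2s)=\frac{3s-5}{3s-2}.
\end{equation}
In particular $\varrho_2(4)=1/4$. The corresponding parameter for factors is the following.

\begin{defn}
Let $k\ge3$, $\ell\ge2$ and $r>\max\{k,\ell\}$. The \emph{factor threshold} $\FT_\ell(k,r)$ is the infimum of those $\eta>0$ for which there is $\gamma>0$ with the following property. For all sufficiently large $n\in k\N$, every $K_r$-free graph $G$ on $n$ vertices with $\delta(G)\ge\eta n$ and $\alpha_\ell(G)\le\gamma n$ has a $K_k$-factor.
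\end{defn}

Trivially $\FT_\ell(k,r)\le\varrho_\ell(r)$, as no graph satisfies the hypotheses for larger $\eta$ and small $\gamma$. Problem~\ref{p:general} asks for $\FT_2(k,r)$, and the result mentioned above reads as follows.

\begin{theorem}[\cite{BMMM}]\label{thm:BMMM}
For every $r\ge5$ we have $\FT_2(3,r)=\max\{1/3,\varrho_2(r)/2\}$.
\end{theorem}

\subsection{Our results}

Our main theorem makes no assumption on the size of $n$ or of $\alpha(G)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every $K_4$-free graph $G$ on $n\in3\N$ vertices with
\[
\delta(G)\ge \frac n6+C\alpha(G)
\]
has a triangle factor.
\end{theorem}

Both the constant $1/6$ and the linear dependence on $\alpha(G)$ are best possible. Indeed, the next proposition shows that $C$ must be at least $1$.

\begin{prop}\label{prop:lower}
Let $0\le\gamma\le1/6$ and $\eps>0$. For all sufficiently large $n\in3\N$ there is a $K_4$-free graph $G$ on $n$ vertices with $\alpha(G)\le(\gamma+\eps)n$ and $\delta(G)\ge(1/6+\gamma-\eps)n$ that has no triangle factor.
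\end{prop}

Thus Theorem~\ref{thm:main} is a counterpart for factors of the result of Fox, Loh and Zhao~\cite{FLZ} that the error term in Szemer\'edi's bound is linear in the independence number. For that problem, L\"uders and Reiher~\cite{LR} later found the precise dependence when the independence number is a small constant fraction of $n$.

\subsubsection{Larger cliques}

Nenadov and Pehova~\cite{NP} extended the theorem of Balogh, Molla and Sharifzadeh to $K_k$-factors in graphs with $\alpha_{k-1}(G)=o(n)$, where the threshold is again $n/2$. We extend Theorem~\ref{thm:BMMM} in the same direction. Define
\[
\theta_\ell(k,r)=\begin{cases}
\max\left\{\dfrac{\varrho_\ell(r)}2,\ \dfrac1{2k-2}\right\}&\text{if }\ell=k-1\ge3,\\[3mm]
\dfrac{\varrho_\ell(r)}2&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:cliques}
Let $k\ge3$, $\ell\ge\max\{k-1,3\}$ and $r>\max\{k,\ell\}$. Then
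\[
\varrho_\ell(r)/2\le\FT_\ell(k,r)\le\theta_\ell(k,r).
\]
\end{theorem}

The two bounds nearly always agree. We collect the exact values in one statement.

\begin{thmi}[Factor thresholds]\label{thm:all}
Let $k\ge3$, $\ell\ge2$ and $r>\max\{k,\ell\}$. Then:
\begin{enumerate}[label=$(\roman*)$]
\item\label{A1} $\FT_2(3,4)=1/6$;
\item\label{A2} $\FT_2(k,r)=\min\{1-2/k,\varrho_2(r)\}$ if $k\ge4$;
\item\label{A3} $\FT_{k-1}(k,r)=\varrho_{k-1}(r)/2$ if $k\ge5$ and $r\ge k+2$, or if $k=4$ and $r\ge7$;
\item\label{A4} $\FT_\ell(k,r)=\varrho_\ell(r)/2$ if $\ell\ge k$.
\end{enumerate}
\end{thmi}

Part~\ref{A2} is an easy consequence of~\cite{KS} and standard constructions. We record it because, together with part~\ref{A1} and Theorem~\ref{thm:BMMM}, it answers Problem~\ref{p:general} for every pair $(k,r)$. Parts~\ref{A3} and~\ref{A4} hold even though $\varrho_\ell(r)$ is unknown in general. For $\ell=k-1\ge3$, the cases $r=k+1$ and $(k,r)=(4,6)$ are not settled here; see Section~\ref{sec:conclude}.

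\subsection{Earlier methods}

Our starting point is the work of Han, Morris, Wang and Yang~\cite{HMWY}. They showed that if $\alpha_{k-1}(G)=o(n)$ and $\delta(G)\ge(1/k+o(1))n$, then some $K_k$-tiling misses only a bounded number of vertices. Their key idea is that a small independence number supplies linearly many \emph{disjoint} connectors between vertices, and that these are enough to run the lattice-based method of \cite{Han,KM,LM}. One splits the vertex set into classes of interchangeable vertices, merges classes with the help of cliques that cross them, and builds absorbing sets from a template of Montgomery~\cite{Mont}, as in~\cite{NP}.

We use this scheme at degrees where the theorem of~\cite{HMWY} does not apply, and add three things. First, the forbidden clique forces the merging to end with a single class. Second, we build an absorbing set whose size is proportional to the number of vertices it can absorb. Third, we find the almost perfect tiling by a short exchange argument that loses only $O(\alpha(G))$ vertices. The last two points are responsible for the linear error term in Theorem~\ref{thm:main}.

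\subsection*{Notation}
For a vertex $v$ and a set $X$, let $d_X(v)=|N(v)\cap X|$. For sets $X$ and $Y$, not necessarily disjoint, let $e(X,Y)=\sum_{v\in X}d_Y(v)$. A \emph{$j$-clique} is the vertex set of a copy of $K_j$. Logarithms are natural. The notation $a\ll b$ means that $a$ is chosen sufficiently small in terms of $b$ and of the fixed integers $k,\ell,r$. We often use, without comment, that $\alpha_{k-1}(G)\le\alpha_\ell(G)$ for $\ell\ge k-1$.

\section{Proof strategy and organisation}\label{sec:strategy}

In this section we reduce the upper bounds to four propositions. They are proved in Sections~\ref{sec:abs}, \ref{sec:lattice} and~\ref{sec:almost}, and the lower bounds are proved in Section~\ref{sec:constr}.

As usual in the absorption method~\cite{RRS}, we first reserve a small set that can take in any few extra vertices, and then tile almost all of the rest. The reserved set is assembled from connectors, a notion going back to Lo and Markstr\"om~\cite{LM}. Throughout, $k$ is the order of the tiles.

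\begin{defn}
A \emph{$t$-connector} for distinct vertices $u,v$ of $G$ is a set $S\subseteq V(G)\setminus\{u,v\}$ with $|S|\le kt-1$ such that $G[S\cup\{u\}]$ and $G[S\cup\{v\}]$ both have $K_k$-factors. We call $u$ and $v$ \emph{$(m,t)$-reachable} if every set of at most $m$ vertices is disjoint from some $t$-connector for them. A set is \emph{$(m,t)$-closed} if any two of its vertices are $(m,t)$-reachable.
\end{defn}

The first proposition rules out divisibility obstructions.

\begin{prop}[The vertex set is closed]\label{prop:closed}
Let $k\ge3$, $\ell\ge k-1$, $r>\max\{k,\ell\}$ and $\mu>0$. There are $\beta,\gamma>0$ and $t\in\N$ such that the following holds for all sufficiently large $n$. If $G$ is a $K_r$-free graph on $n$ vertices with $\delta(G)\ge(\theta_\ell(k,r)+\mu)n$ and $\alpha_\ell(G)\le\gamma n$, then $V(G)$ is $(\beta n,t)$-closed.
\end{prop}

For triangles in $K_4$-free graphs we have $\theta_2(3,4)=1/8<1/6$. In the proof of Theorem~\ref{thm:main} we can therefore apply Proposition~\ref{prop:closed} with absolute constants.

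\begin{defn}
A set $R\subseteq V(G)$ is \emph{$m$-absorbing} if $G[R\cup U]$ has a $K_k$-factor whenever $U\subseteq V(G)\setminus R$, $|U|\le m$ and $|R\cup U|\in k\N$.
\end{defn}

\begin{prop}[Absorbing sets of proportional size]\label{prop:abs}
Given $k\ge3$, $t\in\N$ and $\beta,\eta>0$, there is $K$ such that the following holds for all sufficiently large $n$. Let $G$ be a graph on $n$ vertices such that $\delta(G)\ge\eta n$ and $V(G)$ is $(\beta n,t)$-closed. If $m$ is an integer with
\[
\max\{\alpha_{k-1}(G),\log n\}\le m\le n/K,
\]
then $G$ has an $m$-absorbing set of size at most $Km$.
\end{prop}

The other two propositions provide large tilings.

\begin{prop}[Large triangle tilings]\label{prop:almostK4}
Every $K_4$-free graph $G$ on $n$ vertices with $\delta(G)>0$ has a triangle tiling that covers at least
\[
\min\{n,6\delta(G)\}-38\,\alpha(G)\,\frac{n}{\delta(G)}
\]
vertices.
\end{prop}

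\begin{prop}[Almost perfect clique tilings]\label{prop:almost}
Let $k,\ell,r$ be as in Theorem~\ref{thm:cliques} and let $\mu,\xi>0$. There is $\gamma>0$ such that the following holds for all sufficiently large $n$. Every $K_r$-free graph $G$ on $n$ vertices with $\delta(G)\ge(\varrho_\ell(r)/2+\mu)n$ and $\alpha_\ell(G)\le\gamma n$ has a $K_k$-tiling that misses at most $\xi n$ vertices.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta,\gamma,t$ be given by Proposition~\ref{prop:closed} for $(k,\ell,r)=(3,2,4)$ and $\mu=1/24$. Let $K$ be given by Proposition~\ref{prop:abs} for $k=3$, these values of $t$ and $\beta$, and $\eta=1/6$. Choose $C\ge\max\{228K,1/\gamma\}$ so large that every $n\ge C$ is sufficiently large for what follows.

Let $G$ be as in the theorem, and put $a=\alpha(G)$ and $m=228a$. From $Ca\le\delta(G)<n$ we get $n\ge C$, $a\le\gamma n$ and $m\le n/K$. Since $G$ is $K_4$-free, the Erd\H{o}s--Szekeres bound on Ramsey numbers gives $n<\binom{a+3}{3}$, and so $m\ge\log n$. By Propositions~\ref{prop:closed} and~\ref{prop:abs}, $G$ has an $m$-absorbing set $R$ with $|R|\le Km\le Ca$.

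The graph $G-R$ has minimum degree at least $n/6$ and independence number at most $a$. By Proposition~\ref{prop:almostK4}, it has a triangle tiling that misses a set $U$ of at most $38\cdot 6a=m$ of its vertices. As $3$ divides $n$, it divides $|R\cup U|$. Hence $G[R\cup U]$ has a triangle factor, which completes the tiling.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:cliques}]
Write $\theta=\theta_\ell(k,r)$. Given $\mu>0$, choose
\[
0<\gamma\ll\xi\ll1/K\ll\beta,1/t\ll\mu.
\]
Let $n\in k\N$ be large, and let $G$ be a $K_r$-free graph on $n$ vertices with $\delta(G)\ge(\theta+\mu)n$ and $\alpha_\ell(G)\le\gamma n$. Put $m=\lceil\xi n\rceil$. Propositions~\ref{prop:closed} and~\ref{prop:abs} give an $m$-absorbing set $R$ with $|R|\le Km\le\mu n/2$. Then $\delta(G-R)\ge(\varrho_\ell(r)/2+\mu/2)n$, so by Proposition~\ref{prop:almost} there is a $K_k$-tiling of $G-R$ that misses at most $m$ of its vertices. These are absorbed by $R$, as before.
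\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} \ref{A1}, \ref{A3} and \ref{A4}]
Part~\ref{A1} follows from Theorem~\ref{thm:main} and the case $\gamma=0$ of Proposition~\ref{prop:lower}. Part~\ref{A4} is contained in Theorem~\ref{thm:cliques}.

For part~\ref{A3} it suffices to check that $\varrho_{k-1}(r)\ge1/(k-1)$. Liu, Reiher, Sharifzadeh and Staden~\cite{LRSS} proved that
\begin{equation}\label{eq:LRSS}
\varrho_p(p+j+1)\ge\frac{j}{2p}\qquad\text{for all integers }1\le j\le p/2.
\end{equation}
For $k\ge5$ we take $p=k-1$ and $j=2$, and use that $\varrho_p(r)$ is non-decreasing in $r$. For $k=4$, take two $K_4$-free graphs of the same order with sublinear $\alpha_3$, which exist by~\cite{ER}, and add all edges between them. This shows that $\varrho_3(7)\ge1/2$.
\end{proof}

In Propositions~\ref{prop:closed} and~\ref{prop:almost}, the forbidden clique is used only through the next fact. It is the definition of $\varrho_\ell(r)$, applied to induced subgraphs.

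\begin{fact}\label{fact:RT}
Given $r>\ell\ge2$ and $\mu,c>0$, there is $\gamma>0$ such that the following holds for all sufficiently large $n$. If $G$ is a $K_r$-free graph on $n$ vertices with $\alpha_\ell(G)\le\gamma n$, then $e(S,S)<(\varrho_\ell(r)+\mu)|S|^2$ for every set $S$ of at least $cn$ vertices.
\end{fact}

\section{Absorbing sets}\label{sec:abs}

We use Montgomery's bipartite template~\cite[Lemma~10.7]{Mont} in the following form; see also \cite[Lemma~2.3]{NP}. The case $s<q$ follows from the case $s=q$ by deleting vertices of $X$.

\begin{lemma}[\cite{Mont}]\label{lem:template}
For all sufficiently large $q$ and all $0\le s\le q$, there is a bipartite graph $\Lambda$ with maximum degree at most $100$ and classes $X\cup Y$ and $Z$ such that the following holds. We have $|X|=q+s$, $|Y|=2q$ and $|Z|=3q$, and for every $X'\subseteq X$ of size $q$ there is a perfect matching in $\Lambda$ between $X'\cup Y$ and $Z$.
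\end{lemma}

The construction below follows those in \cite{HMWY,NP}, except for the treatment of the flexible set $X$. There, $X$ is a random set that inherits prescribed cliques at each vertex, which costs a power of $|X|/n$. We require only that $X$ inherits the minimum degree, and find the cliques afterwards using the independence condition.

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
We may assume that $\eta\le1$. Put $s=km$ and $q=\lceil20(k+1)m/\eta\rceil$. Choose $K=K(k,t,\beta,\eta)$ so large that, for all $1\le m\le n/K$,
\begin{equation}\label{eq:size}
304k^2tq\le\min\{Km,\ \beta n,\ \eta n/3\}.
\end{equation}

Let $X$ be a uniformly random set of $q+s$ vertices. For each vertex $v$, the variable $d_X(v)$ is hypergeometric with mean at least $20(k+1)m$. By Chernoff's inequality \cite[Theorem~2.10]{JLR}, it is at most half of its mean with probability at most $e^{-10m}\le n^{-10}$. So we may fix $X$ with
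\begin{equation}\label{eq:X}
d_X(v)>s+m\qquad\text{for all }v\in V(G).
\end{equation}
Choose a set $Y$ of $2q$ vertices and a family $Z$ of $3q$ sets of size $k-1$, all disjoint from each other and from $X$. Place the template $\Lambda$ of Lemma~\ref{lem:template} on $X\cup Y$ and $Z$. An edge $e$ of $\Lambda$ joins a vertex to a $(k-1)$-set, and so determines a $k$-set $S_e\subseteq V(G)$.

For each of the at most $300q$ edges $e$ of $\Lambda$ in turn, we choose a set $R_e$ of at most $k^2t$ new vertices such that both $G[R_e]$ and $G[R_e\cup S_e]$ have $K_k$-factors. At most $4kq+300k^2tq\le304k^2tq$ vertices are used in total, so \eqref{eq:size} applies at every step. An unused vertex has at least $2\eta n/3>m$ unused neighbours, and hence there is an unused $k$-clique $\{y_1,\dots,y_k\}$. Write $S_e=\{x_1,\dots,x_k\}$. As $V(G)$ is $(\beta n,t)$-closed, we can choose disjoint unused $t$-connectors $S_i$ for the pairs $x_i,y_i$. Let
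\[
R_e=\{y_1,\dots,y_k\}\cup S_1\cup\dots\cup S_k.
\]
The sets $S_i\cup\{y_i\}$ give a factor of $G[R_e]$. The sets $S_i\cup\{x_i\}$, together with the clique $\{y_1,\dots,y_k\}$, give a factor of $G[R_e\cup S_e]$.

Let $R$ be the set of all vertices used. Then $|R|\le Km$ by~\eqref{eq:size}. Moreover $|R|=3kq+s+\sum_e|R_e|$ is a multiple of $k$.

Now let $U\subseteq V(G)\setminus R$ satisfy $|U|\le m$ and $|R\cup U|\in k\N$. Then $k$ divides $|U|$, so $s-(k-1)|U|$ is a non-negative multiple of $k$. By~\eqref{eq:X}, as long as at most $s$ vertices of $X$ have been covered, every vertex has a $(k-1)$-clique among its uncovered neighbours in $X$. We can therefore cover the vertices of $U$ by disjoint $k$-cliques, each with $k-1$ vertices in $X$. We then add disjoint $k$-cliques inside $X$ until exactly $s$ vertices of $X$ are covered.

The uncovered part $X'$ of $X$ has size $q$, so $\Lambda$ has a perfect matching $M$ between $X'\cup Y$ and $Z$. Take a factor of $G[R_e\cup S_e]$ for each $e\in M$, and a factor of $G[R_e]$ for each other edge $e$. This completes a $K_k$-factor of $G[R\cup U]$.
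\end{proof}

\section{Lattices and reachability}\label{sec:lattice}

In this section we prove Proposition~\ref{prop:closed}. We first recall two tools from~\cite{HMWY}.

\subsection{Closed partitions and transferrals}

\begin{lemma}[Partition lemma {\cite[Lemma~4.1]{HMWY}}]\label{lem:partition}
Given $k\ge2$ and $c>0$, there are $\beta_0>0$ and $t_0\in\N$ such that the following holds for all sufficiently large $n$. Suppose that each vertex of an $n$-vertex graph $G$ is $(cn,1)$-reachable to at least $cn$ other vertices. Then $V(G)$ can be partitioned into $(\beta_0n,t_0)$-closed sets of size at least $cn/2$.
\end{lemma}

Fix a partition $\cP=\{V_1,\dots,V_h\}$ of $V(G)$. The \emph{index vector} of a set $S$ is $(|S\cap V_1|,\dots,|S\cap V_h|)$, and $\bu_i$ denotes the $i$th unit vector. A vector $\bv$ is \emph{$\beta$-robust} if, for every set $W$ of at most $\beta n$ vertices, $G-W$ has a $k$-clique with index vector $\bv$. The next lemma is \cite[Lemma~4.4]{HMWY}, which builds on~\cite{Han,KM}. We include its short proof.

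\begin{lemma}[Transferral lemma]\label{lem:transferral}
Let $k\ge3$, $t\in\N$ and $\beta>0$, and let $n$ be sufficiently large. Suppose that every part of $\cP$ is $(\beta n,t)$-closed, and that $\bv-\bw=\bu_i-\bu_j$ for some $\beta$-robust vectors $\bv,\bw$ and some $i\ne j$. Then $V_i\cup V_j$ is $(\beta n/2,2kt)$-closed.
\end{lemma}

\begin{proof}
Let $x\in V_i$, $y\in V_j$ and $|W|\le\beta n/2$. Choose disjoint $k$-cliques $Q$ and $Q'$ that avoid $W\cup\{x,y\}$ and have index vectors $\bv$ and $\bw$. We can write $Q=\{x',p_1,\dots,p_{k-1}\}$ and $Q'=\{y',q_1,\dots,q_{k-1}\}$, where $x'\in V_i$, $y'\in V_j$, and $p_a$ and $q_a$ lie in the same part for every $a$.

Choose $t$-connectors for the $k+1$ pairs $xx'$, $yy'$ and $p_aq_a$, disjoint from each other and from $W\cup Q\cup Q'\cup\{x,y\}$. Let $S$ be the union of these connectors with $Q\cup Q'$. Then $|S|\le2k+(k+1)(kt-1)\le2k^2t-1$. To tile $S\cup\{x\}$, use $Q$ and complete the connectors with $x$, $y'$ and the vertices $q_a$. To tile $S\cup\{y\}$, use $Q'$ and complete them with $x'$, $y$ and the vertices $p_a$.
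\end{proof}

\subsection{Proof of Proposition~\ref{prop:closed}}

Put $\varrho=\varrho_\ell(r)$ and $\eta=\theta_\ell(k,r)+\mu$. We may assume that $\eta<1$. Let $c=\eta^2/4$, let $\beta_0,t_0$ be given by Lemma~\ref{lem:partition}, and choose
\[
0<\gamma\ll\eps\ll\beta_0,c,\mu.
\]
Let $n$ be large and let $G$ be as in the proposition.

For any vertex $u$ we have $\sum_{v}|N(u)\cap N(v)|\ge\eta n|N(u)|$. Hence at least $\eta n/2$ vertices $v$ satisfy
\[
|N(u)\cap N(v)|\ge\eta|N(u)|/2\ge2cn.
\]
After any $cn$ vertices are deleted, such a common neighbourhood still contains a $(k-1)$-clique, which is a $1$-connector for $u$ and $v$. So Lemma~\ref{lem:partition} applies. It gives a partition into at most $2/c$ parts, each of size at least $cn/2$ and each $(\eps n/4,t_0)$-closed.

We now merge parts. Call a vector \emph{robust} if it is $(\eps/4)$-robust with respect to the current partition. Whenever two robust vectors differ by $\bu_i-\bu_j$ with $i\ne j$, we replace $V_i$ and $V_j$ by their union. By Lemma~\ref{lem:transferral}, after $b$ steps all parts are $(2^{-b}\eps n/4,(2k)^bt_0)$-closed. There are fewer than $2/c$ steps. So the parts of the final partition $\cP=\{V_1,\dots,V_h\}$ are $(\beta n,t)$-closed for some $\beta$ and $t$ that depend only on $k,c,\eps,t_0$, and
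\begin{equation}\label{eq:stop}
\text{no two robust vectors differ by $\bu_i-\bu_j$ with $i\ne j$.}
\end{equation}
It remains to prove that $h=1$.

Let $\Gamma$ be the graph on $\{1,\dots,h\}$ in which $i$ and $j$ are adjacent if $e(V_i,V_j)\ge\eps n^2$. We allow $i=j$, so $\Gamma$ may have loops.

\begin{claim}\label{cl:robust}
If $i$ and $j$ are adjacent in $\Gamma$, then $(k-1)\bu_i+\bu_j$ is robust.
\end{claim}
\begin{proof}
If $|W|\le\eps n/4$, then $e(V_i\setminus W,V_j\setminus W)\ge\eps n^2/2$. So some vertex of $V_j\setminus W$ has at least $\eps n/2>\gamma n$ neighbours in $V_i\setminus W$, and these contain a $(k-1)$-clique.
\end{proof}

\begin{claim}\label{cl:conn}
The graph $\Gamma$ is connected.
\end{claim}
\begin{proof}
Suppose not. Then the parts in some component of $\Gamma$ have a union $S$ with $cn/2\le|S|\le n/2$. Since $e(S,V(G)\setminus S)\le(2/c)^2\eps n^2\le\mu n|S|/2$, we get
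\[
e(S,S)\ge\Big(\frac\varrho2+\frac\mu2\Big)n|S|\ge(\varrho+\mu)|S|^2.
\]
This contradicts Fact~\ref{fact:RT}.
\end{proof}

By Claim~\ref{cl:robust} and~\eqref{eq:stop}, each vertex of $\Gamma$ has at most one neighbour, where a vertex with a loop counts as its own neighbour. Suppose that $h>1$. By Claim~\ref{cl:conn}, $h=2$ and $\Gamma$ is a single edge without loops. By Claim~\ref{cl:robust}, the vectors $(1,k-1)$ and $(k-1,1)$ are robust. We contradict~\eqref{eq:stop} in each of three cases.

If $k=3$, then these two vectors already differ by $\bu_1-\bu_2$.

If $\ell\ge k$, then every set of more than $\gamma n$ vertices contains a $k$-clique. So $(0,k)$ is robust, and it differs from $(1,k-1)$ by $\bu_1-\bu_2$.

Finally let $\ell=k-1\ge3$, so that $\eta\ge1/(2k-2)+\mu$. We show that $(2,k-2)$ is robust, which again contradicts~\eqref{eq:stop}. Let $|W|\le\eps n/4$ and put $V_i'=V_i\setminus W$, so that $|V_i'|\ge cn/4$. As $\Gamma$ has no loops, $e(V_1,V_2)\ge(\eta/2-\eps)n^2$. Since $|V_1'||V_2'|\le n^2/4$, it follows that
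\[
e(V_1',V_2')\ge\Big(\frac1{4(k-1)}+\frac\mu4\Big)n^2\ge\Big(\frac1{k-1}+\mu\Big)|V_1'||V_2'|.
\]
So at least $\mu|V_1'|/2>\gamma n$ vertices of $V_1'$ have at least $(1/(k-1)+\mu/2)|V_2'|$ neighbours in $V_2'$. Take a $(k-1)$-clique of such vertices. By inclusion--exclusion, the pairwise intersections of their neighbourhoods in $V_2'$ have total size at least $(k-1)\mu|V_2'|/2$. Hence two of them have at least $\mu|V_2'|/(k-2)>\gamma n$ common neighbours in $V_2'$. These common neighbours contain a $(k-2)$-clique, which gives a $k$-clique in $G-W$ with index vector $(2,k-2)$.

Thus $h=1$, and $V(G)$ is $(\beta n,t)$-closed.\qed

\section{Almost perfect tilings}\label{sec:almost}

Propositions~\ref{prop:almostK4} and~\ref{prop:almost} both come from one lemma, which does not need a forbidden clique. It says that if a largest tiling misses many vertices, then some large set sends almost all of its edges into a set of at most $n/k$ vertices.

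\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $k\ge3$ and let $G$ be a graph on $n$ vertices with $\delta=\delta(G)>0$. Put $a=\alpha_{k-1}(G)$ and $\lambda=n/\delta$. Suppose that a largest $K_k$-tiling of $G$ misses a set $U$ with $|U|\ge2(a+2k^2)\lambda$. Then there are disjoint sets $A,B\subseteq V(G)$ such that $G[A]$ is $K_k$-free and
\[
|A|\ge\delta,\qquad |B|\le\frac{n-|U|}{k},\qquad e(A,B)\ge|A|\big(\delta-(a+k)\lambda\big).
\]
\end{lemma}

\begin{proof}
Let $\cT$ be the tiling, and call its cliques \emph{tiles}. By maximality $G[U]$ is $K_k$-free, so $d_U(v)\le a$ for all $v\in U$. Call a vertex $x\notin U$ an \emph{apex} if $d_U(x)>a+2k^2$.

No tile contains two apexes. Otherwise we could extend them by disjoint $(k-1)$-cliques in $U$, and so replace one tile by two. If $b$ is the number of apexes, then
\[
\delta|U|\le\sum_{x\in V(G)}d_U(x)\le b|U|+(a+2k^2)n,
\]
and the assumption on $|U|$ gives $b\ge\delta/2$. Let $A$ consist of $U$ together with the non-apex vertices of all tiles that have an apex. Then $|A|\ge(k-1)b\ge\delta$.

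\begin{claim}\label{cl:free}
For every $S\subseteq A$ with $|S|\le2k-2$, there is a $K_k$-tiling of size $|\cT|$ that avoids $S$ and includes every tile of $\cT$ without an apex.
\end{claim}
\begin{proof}
At most $2k-2$ tiles meet $S$, and each of them has an apex, which is not in $S$. We replace these tiles one at a time. In place of the tile with apex $x$ we use $x$ together with a $(k-1)$-clique in $N(x)\cap U$ that avoids $S$ and the cliques chosen earlier. Fewer than $2k^2$ vertices have to be avoided, so more than $a$ vertices are available and such a clique exists.
\end{proof}

If $A$ contained a $k$-clique $S$, we could add it to the tiling given by Claim~\ref{cl:free}, contrary to the maximality of $\cT$. So $G[A]$ is $K_k$-free, and hence $d_A(v)\le a$ for all $v\in A$. Let
\[
B=\{x\in V(G)\setminus A:\ d_A(x)>a+k\}.
\]
Since $U\subseteq A$, every vertex of $B$ lies in a tile. Suppose that a tile $T$ contains two vertices $x,x'\in B$. A tile with an apex has only one vertex outside $A$, so $T$ has no apex. Choose disjoint $(k-1)$-cliques $Q\subseteq N(x)\cap A$ and $Q'\subseteq N(x')\cap A$, and apply Claim~\ref{cl:free} to $S=Q\cup Q'$. In the resulting tiling we may replace $T$ by $Q\cup\{x\}$ and $Q'\cup\{x'\}$, again contrary to maximality. Therefore $|B|\le|\cT|=(n-|U|)/k$.

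Finally, every vertex outside $B$ has at most $a+k$ neighbours in $A$. Using $n=\lambda\delta\le\lambda|A|$, we obtain
\[
\delta|A|\le\sum_{x\in V(G)}d_A(x)\le e(A,B)+(a+k)n\le e(A,B)+(a+k)\lambda|A|.\qedhere
\]
\end{proof}

In a $K_4$-free graph with small independence number, two large disjoint sets cannot have density much above $1/2$ between them. This observation underlies~\cite{Sz} and~\cite{FLZ}, and it is what turns $n/3$ into $n/6$.

\begin{proof}[Proof of Proposition~\ref{prop:almostK4}]
We use the notation of Lemma~\ref{lem:exchange} with $k=3$, and note that $a,\lambda\ge1$. Let $U$ be the set missed by a largest triangle tiling. If $|U|<2(a+18)\lambda$, then $|U|\le38a\lambda$ and we are done. Otherwise let $A$ and $B$ be given by the lemma.

As $G$ is $K_4$-free, the common neighbourhood of two adjacent vertices is independent, and so has size at most $a$. Hence the vertices with more than $(|B|+a)/2$ neighbours in $B$ are pairwise non-adjacent, and there are at most $a$ of them. It follows that
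\[
e(A,B)\le|A|\,\frac{|B|+a}{2}+a|B|.
\]
Divide by $|A|\ge\delta$, and use $|B|\le(n-|U|)/3$ and the lower bound on $e(A,B)$. This gives
\[
\delta-(a+3)\lambda\le\frac{n-|U|}{6}+\frac a2+\frac{a\lambda}{3}.
\]
Thus $n-|U|\ge6\delta-29a\lambda$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
Put $\varrho=\varrho_\ell(r)$, choose $\gamma\ll\mu,\xi$ and let $n$ be large. Suppose that a largest $K_k$-tiling misses more than $\xi n$ vertices. Since $\alpha_{k-1}(G)\le\gamma n$ and $n/\delta(G)\le1/\mu$, Lemma~\ref{lem:exchange} gives disjoint sets $A$ and $B$ such that $G[A]$ is $K_k$-free and
\[
|A|\ge\mu n,\qquad|B|\le n/k,\qquad e(A,B)\ge(\varrho+\mu)|A|\,n/2.
\]
If $\ell\ge k$, then $|A|\le\alpha_\ell(G)\le\gamma n$, a contradiction. So $\ell=k-1$ and $k\ge4$. The last inequality above shows that $|B|\ge\mu n/2$. Since $n\ge4|B|$, it also shows that $e(A,B)\ge2(\varrho+\mu)|A||B|$.

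Let $N=\min\{|A|,|B|\}\ge\mu n/2$. By averaging, there are $A'\subseteq A$ and $B'\subseteq B$ of size $N$ with $e(A',B')\ge2(\varrho+\mu)N^2$. The set $S=A'\cup B'$ then satisfies $e(S,S)\ge(\varrho+\mu)|S|^2$, which contradicts Fact~\ref{fact:RT}.
\end{proof}

\section{Constructions}\label{sec:constr}

We now prove Proposition~\ref{prop:lower}, the lower bound in Theorem~\ref{thm:cliques}, and Theorem~\ref{thm:all}~\ref{A2}. We start from the graphs of Bollob\'as and Erd\H{o}s.

\begin{lemma}[\cite{BE}]\label{lem:BE}
Let $\eps>0$, let $n$ be sufficiently large, and let $1\le x,y\le n$. There is a $K_4$-free graph with independence number at most $\eps n$, and a partition of its vertices into sets $X$ and $Y$ of sizes $x$ and $y$, with the following properties. Neither $X$ nor $Y$ contains a triangle. Moreover, $d_Y(v)\ge y/2-\eps n$ for all $v\in X$, and $d_X(v)\ge x/2-\eps n$ for all $v\in Y$.
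\end{lemma}

The construction in~\cite{BE} gives the case $x=y=n$; see also~\cite{FLZ}. The general case follows by applying this with $\eps/2$, passing to random subsets of the two sides and using Chernoff's inequality.

To gain a term linear in the independence number, we add two independent sets. Such modifications of the Bollob\'as--Erd\H{o}s graph were used for the edge problem in \cite{FLZ,LR}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $g=\lfloor\gamma n\rfloor$. Take the graph of Lemma~\ref{lem:BE}, with $\eps/2$ in place of $\eps$ and with
\[
|X|=2n/3+1-2g,\qquad|Y|=n/3-1.
\]
Add two independent sets $I$ and $J$ of size $g$. Join $I$ completely to $X\cup J$, and join $J$ completely to $Y$. The resulting graph $G$ has $n$ vertices.

A vertex of $I$ has neighbourhood $X\cup J$, and a vertex of $J$ has neighbourhood $Y\cup I$. Both sets are triangle-free, so $G$ is $K_4$-free. No independent set meets both $I$ and $J$, so $\alpha(G)\le(\gamma+\eps)n$. Vertices of $X$ have degree at least $|Y|/2+g-\eps n/2\ge(1/6+\gamma-\eps)n$. All other vertices have degree at least $(1/3-\eps)n$, which is enough since $\gamma\le1/6$.

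Give weight $1$ to the vertices of $X$, weight $2$ to those of $J$, and weight $0$ to the rest. A triangle meeting $J$ has its other two vertices in $Y\cup I$, and no triangle lies inside $X$. So every triangle has weight at most $2$. The total weight is $2n/3+1$, and hence $G$ has no triangle factor.
\end{proof}

The next construction is the one used for triangles in~\cite{BMMM}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:cliques}]
Put $\varrho=\varrho_\ell(r)$. We may assume that $\varrho>0$. Let $0<\eps<\varrho/3$ and $\gamma>0$. For arbitrarily large $N$, there is a $K_r$-free graph on $N$ vertices with at least $(\varrho-\eps)N^2/2$ edges and with $\alpha_\ell\le\gamma\sqrt\eps N/4$.

For as long as possible, delete a vertex whose degree is less than $\varrho-2\eps$ times the current number of vertices. At most $(\varrho-2\eps)(N^2+N)/2$ edges are lost. So we end with a graph on $N'\ge\sqrt\eps N/2$ vertices with minimum degree at least $(\varrho-2\eps)N'$.

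Take two disjoint copies of this graph. Delete fewer than $k$ vertices from each, so that their orders become $1$ and $-1$ modulo $k$. The resulting graph $G$ is $K_r$-free, its order $n$ is a multiple of $k$, and it has no $K_k$-factor. As $N'\le n\le2N'$, we have $\alpha_\ell(G)\le\gamma n$ and $\delta(G)\ge(\varrho-3\eps)n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}~\ref{A2}]
The bound $\FT_2(k,r)\le\varrho_2(r)$ is trivial, and $\FT_2(k,r)\le1-2/k$ is the theorem of Knierim and Su~\cite{KS}. For the lower bound, note that a graph has no $K_k$-factor if it has a triangle-free set of more than $2n/k$ vertices. We use triangle-free graphs with sublinear independence number~\cite{Erdos}.

Suppose first that $k$ is even or $r\ge k+2$. Take a complete $\lceil k/2\rceil$-partite graph with one part of size $2n/k+1$ and all other parts of size at most $2n/k$. Place such a triangle-free graph in each part. Every clique has at most $2\lceil k/2\rceil<r$ vertices, and the minimum degree is at least $(1-2/k)n-1$. So $\FT_2(k,r)\ge1-2/k$.

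Otherwise $k=2s+1$ and $r=2s+2$ for some $s\ge2$, and we use the extremal graph of~\cite{EHSS}. Take a graph from Lemma~\ref{lem:BE} whose sides have size $2n/(3s+1)+O(1)$, and $s-1$ triangle-free graphs of order $3n/(3s+1)+O(1)$ with sublinear independence number. Add all edges between these $s$ graphs. Every clique has at most $3+2(s-1)<r$ vertices, and the minimum degree is at least
\[
\Big(\frac{3s-2}{3s+1}-o(1)\Big)n=(\varrho_2(r)-o(1))n,
\]
by~\eqref{eq:rho}. Since $3/(3s+1)>2/k$, there is no $K_k$-factor. So $\FT_2(k,r)\ge\varrho_2(r)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

We have made no attempt to optimise the constant in Theorem~\ref{thm:main}, and we know only that $C\ge1$. It would be interesting to find the exact degree threshold for $K_4$-free graphs with $\alpha(G)\le\gamma n$ when $\gamma$ is small, in analogy with the theorem of L\"uders and Reiher~\cite{LR}.

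Below degree $n/6$, Proposition~\ref{prop:almostK4} is asymptotically sharp. For fixed $0<\eta<1/6$, apply Lemma~\ref{lem:BE} with $|Y|=\lfloor2\eta n\rfloor$ and $|X|=n-|Y|$. The minimum degree is at least $\eta n-o(n)$. Every triangle meets $Y$, so no triangle tiling covers more than $6\eta n$ vertices.

For $\ell=k-1\ge3$, our results leave open the cases $r=k+1$ and $(k,r)=(4,6)$. Here Theorem~\ref{thm:cliques} and~\eqref{eq:LRSS} determine $\FT_{k-1}(k,r)$ only up to a factor of two. The proof of Proposition~\ref{prop:closed} shows where the difficulty lies. The graph might be almost bipartite, with density at most about $1/(k-1)$ between the sides and with every $k$-clique having exactly one vertex on one of the sides. The difference between the sizes of the sides would then have to be a multiple of $k-2$. This is no restriction for triangles, but for $k\ge4$ we do not know how dense such a graph can be. Finally, our arguments do not cover the range $3\le\ell\le k-2$, where a vertex need not lie in any $k$-clique even if its degree is linear.

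\end{document}
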